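\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\lin}{lin}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\begin{document}

\title{Wild hypersurfaces and the exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid over any field, of the theorem of
Bondarenko and Crabbe--Leuschke that a power series of order at least
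four in at least three variables defines a ring of wild
Cohen--Macaulay type.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is a field, $S=k[\![x_0,\dots,x_d]\!]$ has maximal
ideal $\m$, and $R=S/(f)$ for a non-zero $f\in\m$.  The ring $R$ has
dimension $d$, and its multiplicity is the order of $f$.  The
\emph{maximal Cohen--Macaulay} (MCM) $R$-modules are the finitely
generated modules of depth $d$, together with the zero module.

The difficulty of classifying these modules depends on $f$.  Suppose
for the moment that $k$ is algebraically closed of characteristic zero
and that $R$ is singular of positive dimension.  By work of
Kn\"orrer~\cite{Knorrer} and Buchweitz, Greuel, and
Schreyer~\cite{BGS}, the indecomposable MCM modules are finite in
number exactly for the ADE singularities.  They have a tame
classification for the curves $T_{pq}$~\cite{DG} and the surfaces
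$T_{pqr}$~\cite{DGK}, and most of these surfaces have
multiplicity~$3$.  From multiplicity $4$ on, the problem is wild (see
\S\ref{sect:wild} for the definition).  This was proved for $d=2$ by
Bondarenko~\cite{Bondarenko}, and for all $d\geq2$, over any infinite
field, by Crabbe and Leuschke~\cite{CL}.  Our purpose is to give a
simpler proof (Theorem~\ref{thm:main}).

\begin{maintheorem}
  Let $k$ be any field, let $d\geq2$, and let $0\neq f\in\m^4$.  Then
  $R=S/(f)$ has wild Cohen--Macaulay type.
\end{maintheorem}

The argument of~\cite{CL} attaches a matrix factorization to each
$d$-tuple of commuting matrices.  It then finds the shape of every
homomorphism between two such factorizations, by an induction on block
matrices and a separate calculation with quadratic terms.  Finally it
appeals to the wildness of $k[a,b]$, proved there by Drozd's
construction~\cite{Drozd} with $32\times32$ block matrices.  For
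homogeneous $f$ and graded modules, Drozd and Tovpyha~\cite{DT} have
another proof, using syzygies of modules of finite length; see
also~\cite{FP}.  It singles out a submodule by the degree of its
generators, and so depends on the grading.

The proof below computes no homomorphisms between matrix
factorizations and does not pass through commuting matrices.  It rests
on two observations.  The first is that $f\in\m^4$ is a quadratic form
in the variables with coefficients in $\m^2$, so that the associated
Clifford algebra is an exterior algebra modulo $\m^2$.  This lets us
build a matrix factorization whose linear part is the sum of the
syzygy and the cosyzygy of a given module over the exterior algebra.
The second is that \emph{the matrices in a matrix factorization are
square}.  We arrange that the two pieces of the linear part are
indecomposable and that neither is square.  No direct sum
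decomposition can then separate them.

The tools are not new.  Matrix factorizations are due to
Eisenbud~\cite{Eisenbud}, and their construction from Clifford modules
to Buchweitz, Eisenbud, and Herzog~\cite{BEH}.  The factorization we
start from is a form of the stabilized residue field, whose
endomorphisms were studied by Dyckerhoff~\cite{Dyckerhoff}; cones of
maps between copies of it are used, for a tame curve,
in~\cite{Gelinas}.  Reading a linear differential as a module over the
exterior algebra is the idea of the Bernstein--Gel$'$fand--Gel$'$fand
correspondence (see~\cite{EFS}), and the argument that syzygies
preserve indecomposability is Heller's~\cite{Heller}.

Section~\ref{sect:wild} defines wildness and prepares the modules over
the exterior algebra.  Section~\ref{sect:main} realizes them as linear
parts and deduces the Main Theorem.

\section{Wildness and the Exterior Algebra}\label{sect:wild}

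We use the same notion of wildness as~\cite{CL}.

\begin{definition}
  A \emph{representation embedding} is an exact functor that takes
  indecomposable modules to indecomposable modules, and non-isomorphic
  modules to non-isomorphic modules.  The ring $R$ has \emph{wild
  Cohen--Macaulay type} if, for each finite-dimensional associative
  $k$-algebra $\Lambda$, there is a representation embedding from the
  finite-dimensional $\Lambda$-modules to the MCM $R$-modules.
\end{definition}

It costs nothing to allow more algebras.  From now on $d\geq2$, and
$\Lambda$ is any associative $k$-algebra with finitely many generators
$a_0,\dots,a_{m-1}$, where $m\geq1$.  The letters $V$ and $V'$ denote
finite-dimensional $\Lambda$-modules, and tensor products are
over~$k$.

\begin{notation}
  \emph{Graded} always means $\mathbb Z/2$-graded.  For a
  finite-dimensional graded vector space $U=U_0\oplus U_1$ put
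  $\chi(U)=\dim U_0-\dim U_1$.

  Let $E$ be the exterior algebra over $k$ on odd generators
  $t_0,\dots,t_d$.  Set $\omega=t_0\cdots t_d$ and
  $\omega_j=(-1)^j\,t_0\cdots\widehat{t_j}\cdots t_d$, so that
  \begin{equation}\label{eq:omega}
    t_i\omega_j=\delta_{ij}\,\omega\,.
  \end{equation}
  We have $\chi(E)=0$.  Recall that $E$ is local and self-injective,
  with socle $k\omega$.  In particular, a finite-dimensional
  $E$-module is projective if and only if it is injective, if and only
  if it is free.
\end{notation}

The following example is a form of the standard proof that the
Kronecker quiver with three arrows is wild.

\begin{example}\label{eg:W}
  Let $W_0$ and $W_1$ be the spaces of polynomials in a variable $s$,
  with coefficients in $V$, of degree at most $m-1$ and at most $m$,
  respectively.  Define maps $t_j\colon W_0\to W_1$ by
  \[
    t_0(vs^i)=vs^i\,,\qquad t_1(vs^i)=vs^{i+1}\,,\qquad
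    t_2(vs^i)=a_iv\,,\qquad t_j=0\ \text{ for }j>2\,.
  \]
  Letting every $t_j$ kill $W_1$ makes the external direct sum
  $W=W(V)=W_0\oplus W_1$ a graded $E$-module, with $\rad W=W_1$ and
  $\chi(W)=-\dim V$.  We claim that, as ungraded modules,
  \emph{$W(V)\cong W(V')$ only if $V\cong V'$, and $W(V)$ is
  indecomposable if $V$ is.}

  An $E$-linear map $h\colon W(V)\to W(V')$ induces maps
  $\alpha\colon W_0\to W_0'$ modulo the radicals and
  $\beta\colon W_1\to W_1'$ on the radicals, with
  $\beta t_j=t_j\alpha$.  The equations for $j=0,1$ say that $\alpha$
  is the restriction of $\beta$ and that $\beta(vs^i)=\beta(v)s^i$ for
  $i\leq m$.  As $\beta(vs^m)$ has degree at most $m$, the polynomial
  $\beta(v)$ is constant.  So $\alpha$ and $\beta$ apply a single map
  $\sigma\colon V\to V'$ to all coefficients, and the equation for
  $j=2$ says that $\sigma$ is $\Lambda$-linear.  If $h$ is an
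  isomorphism, so is $\sigma$.  If $h$ is an idempotent endomorphism
  and $V$ is indecomposable, then $\sigma$ is $0$ or $1$.  In that
  case $h$ or $1-h$ is an idempotent of square zero, so $h$ is $0$
  or~$1$.
\end{example}

We now write $W$ as the image of a map between free modules.  Put
$P=E\otimes W_0$ and $Q=E\otimes W_1$, and define
$P\xrightarrow{\ \pi\ }W\xrightarrow{\ \iota\ }Q$ by
\[
  \pi(e\otimes w_0)=ew_0\,,\qquad
  \iota(w_0+w_1)=\sum_j\omega_j\otimes t_jw_0+\omega\otimes w_1\,,
\]
for $w_0\in W_0$ and $w_1\in W_1$.  The map $\pi$ is surjective.  The
map $\iota$ is $E$-linear by~\eqref{eq:omega}, and it is injective
because $t_0$ is injective on $W_0$.  Grade the $E$-modules $P$ and
$Q$ by declaring $1\otimes W_0$ and $\omega\otimes W_1$ to be even.
Then $\pi$ is even and $\iota$ is odd.  Set
\[
  \theta=\iota\pi\,,\qquad K(V)=\ker\theta\,,\qquad L(V)=\cok\theta\,.
\]
These constructions are additive functors of $V$.  Here is what we
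shall need to know about them.

\begin{prop}\label{prop:KL}
  The graded $E$-module $K(V)\oplus L(V)$ has the following
  properties.
  \begin{enumerate}[\quad(i)]
  \item If $V$ is indecomposable, then none of its non-zero proper
    graded direct summands has $\chi=0$.
  \item It determines $V$ up to isomorphism.
  \end{enumerate}
\end{prop}

\begin{proof}
  Since $\chi(P)=\chi(Q)=0$, with $\pi$ even and $\iota$ odd, we have
  \begin{equation}\label{eq:chi}
    \chi(K)=\dim V\qquad\text{and}\qquad\chi(L)=-\dim V\,.
  \end{equation}

  Forget the gradings for a moment.  By construction,
  \[
    \soc P\subseteq K\subseteq\rad P\qquad\text{and}\qquad
    \soc Q\subseteq\iota(W)\subseteq\rad Q\,.
  \]
  Hence $P$ is an injective hull of $K$, and $Q$ is a projective cover
  of $L$.  In other words, $W$ is both the cosyzygy of $K$ and the
  syzygy of $L$.  The same inclusions show that $\omega$ kills $K$ and
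  $L$, so neither has a non-zero free summand.  Syzygies and
  cosyzygies are unique up to isomorphism, respect direct sums, and
  vanish only for free modules.  A non-trivial decomposition of $K$ or
  $L$ would therefore give one of $W$, and $K$ determines $W$ up to
  isomorphism.  By Example~\ref{eg:W}, $K(V)$ and $L(V)$ are
  indecomposable when $V$ is, and $K(V)$ determines~$V$.

  Now apply the Krull--Schmidt theorem for finite-dimensional graded
  $E$-modules.  In (i), a non-zero proper summand is isomorphic to $K$
  or to $L$, so it has $\chi\neq0$ by~\eqref{eq:chi}.  For (ii), write
  $V$ as a sum of indecomposables $V_i$.  Then $K(V)\oplus L(V)$ is
  the sum of the indecomposables $K(V_i)$ and $L(V_i)$.  Collecting
  those with $\chi>0$ recovers $K(V)$, and hence~$V$.
\end{proof}

\section{Proof of the Main Theorem}\label{sect:main}

Assume from now on that $0\neq f\in\m^4$.  We begin with the facts
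about matrix factorizations~\cite{Eisenbud} that the proof requires.

\begin{remark}\label{rem:mf}
  A \emph{matrix factorization} of $f$ is a graded free $S$-module
  $F=F_0\oplus F_1$ of finite rank, with an odd endomorphism $D$ such
  that $D^2=f$.  Homomorphisms are even maps commuting with $D$.
  Since $f\neq0$, the map $D$ is injective, so $F_0$ and $F_1$ have
  the same rank.  The exact sequence
  \[
    0\longrightarrow F_1\xrightarrow{\ D\ }F_0\longrightarrow\cok F
    \longrightarrow0
  \]
  defines a module $\cok F$ killed by $f$, which is MCM over $R$ by
  the Auslander--Buchsbaum formula.  The functor $\cok$ is exact by
  the snake lemma.

  Call $F$ \emph{reduced} if $D(F)\subseteq\m F$.  The sequence above
  is then the minimal $S$-free resolution of $\cok F$, and it
  determines the other half of $D$, namely $f\cdot(D|_{F_1})^{-1}$.
  Minimal resolutions are unique up to isomorphism.  So $\cok F$
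  determines a reduced $F$ up to isomorphism, and a decomposition of
  $\cok F$ into two non-zero summands gives such a decomposition
  of~$F$.
\end{remark}

\begin{definition}\label{def:lin}
  Let $F$ be a reduced matrix factorization of $f$.  Then $D$ induces
  a map
  \[
    F/\m F\longrightarrow\m F/\m^2F=\bigoplus_ix_i\,(F/\m F)\,,\qquad
    y\longmapsto\sum_ix_i\,t_iy\,,
  \]
  which defines odd operators $t_0,\dots,t_d$ on $F/\m F$.  As
  $D^2\equiv0$ modulo $\m^3$, they satisfy $t_i^2=0$ and
  $t_it_j+t_jt_i=0$.  The resulting graded $E$-module is the
  \emph{linear part} $\lin F$.
\end{definition}

The linear part is an additive functor, and it vanishes only for
$F=0$.  Because $F_0$ and $F_1$ have the same rank, we always have
$\chi(\lin F)=0$.

Now we use the hypothesis on $f$.  Since $\m^4=\m^2\m^2$, we can write
\[
  f=\sum_{i\leq j}g_{ij}x_ix_j\qquad\text{with all }g_{ij}\in\m^2\,.
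\]
Let $C$ be the $S$-algebra with odd generators $t_0,\dots,t_d$ and
relations
\[
  t_i^2=g_{ii}\,,\qquad t_it_j+t_jt_i=g_{ij}\quad(i<j)\,.
\]
This is the Clifford algebra of a quadratic form on $S^{d+1}$.  Like
every such algebra over a commutative ring, it is free on the
monomials $t_{i_1}\cdots t_{i_r}$ with $i_1<\dots<i_r$
\cite[\S9, no.~3, Th\'eor\`eme~1]{Bourbaki}.  We use this basis to
identify $C$ with $S\otimes E$ as a graded $S$-module.  The relations
show two things:
\begin{itemize}
\item the odd element $\xi=\sum_ix_it_i$ of $C$ satisfies $\xi^2=f$;
\item the multiplications of $C$ and of $S\otimes E$ agree modulo
  $\m^2$.
\end{itemize}

\begin{prop}\label{prop:F}
  There is an exact functor $V\mapsto F(V)$ from finite-dimensional
  $\Lambda$-modules to reduced matrix factorizations of $f$ such that
  $\lin F(V)\cong K(V)\oplus L(V)$ as graded $E$-modules.
\end{prop}

\begin{proof}
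  We lift $\theta$ to $C$, take its mapping cone, and cancel the part
  that is not reduced.  Put
  \[
    G=(C\otimes W_0)\oplus(C\otimes W_1)=S\otimes(P\oplus Q)\,,
  \]
  with the grading inherited from $P\oplus Q$.  The formula
  \[
    \Theta(c\otimes w)=\sum_jc\,\omega_j\otimes t_jw
  \]
  defines an odd homomorphism $C\otimes W_0\to C\otimes W_1$ of left
  $C$-modules, congruent to $\theta$ modulo $\m^2$.  For
  $p\in C\otimes W_0$ of parity $|p|$ and for $q\in C\otimes W_1$, set
  \[
    Dp=\xi p+(-1)^{|p|}\,\Theta p\,,\qquad Dq=\xi q\,.
  \]
  Since $\xi$ is odd and commutes with $\Theta$, we have
  $D^2=\xi^2=f$.  For homogeneous $p\in P$ and $q\in Q$, the products
  may be computed in $E$ modulo $\m^2$, which gives
  \begin{equation}\label{eq:D}
    Dp\equiv(-1)^{|p|}\,\theta p+\sum_ix_i\,t_ip\,,\qquad
    Dq\equiv\sum_ix_i\,t_iq\pmod{\m^2G}\,.
  \end{equation}

  Identify $V$ with the constant polynomials in $W_0$.  The graded
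  subspace
  \[
    B=(1\otimes W_0)\oplus(t_0\otimes V)\oplus(t_1\otimes W_0)
  \]
  of $P$ is mapped bijectively onto $W$ by $\pi$, so $P=B\oplus K$.
  Consider the $S$-linear map
  \[
    \mu\colon(S\otimes B)\oplus(S\otimes B)\longrightarrow G\,,\qquad
    \mu(b,b')=b+Db'\,.
  \]
  By~\eqref{eq:D}, its reduction modulo $\m$ is injective, with image
  $B\oplus\theta(P)$.  Thus $\mu$ is a split injection of $S$-modules.
  Its image is graded, and is stable under $D$ because $D^2=f$.
  Therefore $F=F(V)=\cok\mu$ is a matrix factorization of $f$, with
  \[
    F/\m F=P/B\,\oplus\,Q/\theta(P)\cong K\oplus L\,.
  \]
  By Nakayama's lemma, the images of $K$ and $Q$ generate $F$.  For
  $y$ in either of these two $E$-modules, \eqref{eq:D} reads
  $Dy\equiv\sum_ix_i\,t_iy$.  Hence $F$ is reduced and
  $\lin F\cong K\oplus L$.

  Finally, $D$ and $\mu$ are natural in $V$.  The source and target of
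  $\mu$ are finite direct sums of copies of $S\otimes V$, so they are
  exact functors of $V$.  As $\mu$ is injective, its cokernel is also
  an exact functor, by the snake lemma.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $k$ be a field, let $d\geq2$, and let $R=S/(f)$ with
  $0\neq f\in\m^4$.  For every finitely generated $k$-algebra
  $\Lambda$, the functor $V\mapsto\cok F(V)$ is a representation
  embedding from the finite-dimensional $\Lambda$-modules to the MCM
  $R$-modules.  In particular, $R$ has wild Cohen--Macaulay type.
\end{theorem}

\begin{proof}
  The functor is exact, with MCM values, by Proposition~\ref{prop:F}
  and Remark~\ref{rem:mf}.  If $\cok F(V)\cong\cok F(V')$, then
  $F(V)\cong F(V')$.  The linear parts are then isomorphic, and
  $V\cong V'$ by Proposition~\ref{prop:KL}(ii).

  Let $V$ be indecomposable.  Then $F(V)$ is non-zero and reduced, so
  $\cok F(V)\neq0$.  If this module were decomposable, we would have
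  $F(V)\cong F'\oplus F''$ for non-zero reduced matrix factorizations
  $F'$ and $F''$.  But then $\lin F'$ would be a non-zero proper
  graded summand of $K(V)\oplus L(V)$ with $\chi=0$, contrary to
  Proposition~\ref{prop:KL}(i).
\end{proof}

\end{document}
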